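\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathcal{S}(n)}
\newcommand{\pd}{\partial}
\newcommand{\cd}{\nabla}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[A short proof of the pinching principle]{A short proof of the pinching principle for mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Langford's pinching principle for compact, immersed, mean convex solutions of mean curvature flow. The principle says that the curvature, where it is large, is close in direction to the convex hull of the cylinders compatible with the initial data. It contains the umbilic estimate of Huisken and the convexity and cylindrical estimates of Huisken--Sinestrari. Our proof consists of one monotone integral and an application of Huisken's monotonicity formula. It needs no Sobolev inequality, no Stampacchia iteration, no weak differential inequalities and no estimate of gradient terms through the Codazzi equation.
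\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M^n$ is a compact manifold without boundary, possibly disconnected, of dimension $n\geq 2$. We study smooth families of two-sided immersions $X:M^n\times[t_0,T)\to\R^{n+1}$ which solve the \emph{mean curvature flow}
\begin{equation}\label{eq:MCF}\tag{MCF}
\pd_tX=\vec H=-H\nu\,.
\end{equation}
Here $\nu$ is a unit normal and $H$ is the trace of the Weingarten tensor $A$, whose eigenvalues are $\kappa_1\leq\dots\leq\kappa_n$. By \cite{Hu84}, the curvature and the induced measure $\mu_t$ obey
\begin{equation}\label{eq:evolve}
(\cd_t-\Delta)A=|A|^2A\,,\quad (\pd_t-\Delta)H=|A|^2H\,,\quad \pd_t\,d\mu=-H^2d\mu\,,
\end{equation}
where $\cd_t$ denotes covariant differentiation in time.

Let $\Sn$ be the space of symmetric $n\times n$ matrices, with the Hilbert--Schmidt norm and the conjugation action of $O(n)$. Invariant subsets of $\Sn$ and invariant functions on $\Sn$ can be applied to $A$ by means of any orthonormal frame. A \emph{pinching condition} is a non-empty, open, convex, $O(n)$-invariant cone contained in $\{\tr>0\}$.\footnote{Positivity of the trace is implicit in \cite{La17}, where solutions are mean convex and the proof uses a bound $|A|\leq LH$. Averaging over $O(n)$ shows that it excludes only the cones in $\{\tr<0\}$, which contain no cylindrical points, and $\Sn$ itself, for which \eqref{eq:pinching} can fail at the initial time because $H$ does not control $A$.} A matrix is \emph{cylindrical} if it is a positive multiple of a non-zero orthogonal projection; that is, if it is the curvature of a round cylinder $\R^m\times S_r^{n-m}$ with $0\leq m\leq n-1$.

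\subsection{Curvature pinching}

The closure of a pinching condition is preserved by the flow. It is harder to show that pinching \emph{improves} where the curvature is large, because the reaction term in \eqref{eq:evolve} does not change $A/H$. Huisken \cite{Hu84} proved the first such result, for strictly convex solutions. Huisken and Sinestrari then obtained the \emph{convexity estimate} \cite{HS99a,HS99b}
\[
\kappa_1\geq-\varepsilon H-C_\varepsilon
\]
for mean convex solutions, and the \emph{cylindrical estimates} \cite{HS09,HS15} (see also \cite{AL14})
\[
|A|^2-\frac{1}{n-m}H^2\leq\varepsilon H^2+C_\varepsilon
\]
for solutions with $\kappa_1+\dots+\kappa_{m+1}>0$. The case $m=0$ is Huisken's \emph{umbilic estimate}. Langford found the following common sharpening of these results.

\begin{thm}[Pinching principle {\cite[Theorem 1.1]{La17}}]\label{thm:pinching}
Let $\Gamma$ and $\Gamma_0$ be pinching conditions with $\overline\Gamma_0\setminus\{0\}\subset\Gamma$, and let $\Lambda$ be the convex hull of the cylindrical points of $\Gamma$. For all $\Theta<\infty$ and $\varepsilon>0$ there is a constant $C_\varepsilon=C_\varepsilon(n,\Gamma_0,\Theta,\varepsilon)$ such that the following holds. If $X:M^n\times[t_0,T)\to\R^{n+1}$ solves \eqref{eq:MCF} and, for some $R>0$,
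\begin{enumerate}
\item $\big(\mu_{t_0}(M^n)/\sigma_n\big)^{1/n}+\sqrt{2n(T-t_0)}\leq 2R$, with $\sigma_n$ the area of $S^n$,
\item $H(\cdot,t_0)\leq\Theta R^{-1}$, and
\item $A(\cdot,t_0)\in\overline\Gamma_0$,
\end{enumerate}
then, everywhere on $M^n\times[t_0,T)$,
\begin{equation}\label{eq:pinching}
\dist(A,\Lambda)\leq\varepsilon H+C_\varepsilon R^{-1}\,.
\end{equation}
\end{thm}

For instance, if $\Gamma$ is the condition $\kappa_1+\dots+\kappa_{m+1}>0$, then every $W\in\Lambda$ satisfies $0\leq W\leq\frac{\tr W}{n-m}\mathrm I$. This gives the estimates above, together with a sharp upper bound for $\kappa_n$.

The proofs known to us in this generality follow the scheme of \cite{Hu84}. This includes the original proof, the account in \cite{ACGL20}, and the local versions of Langford \cite{La21} and Cheng \cite{Ch26}. One derives a distributional inequality for a Lipschitz pinching function, and uses the Codazzi equation to bound its good gradient term from below by a multiple of $|\cd A|^2$. A Poincar\'e inequality then gives a family of $L^p$-estimates. Finally, the Michael--Simon Sobolev inequality and Stampacchia iteration give a pointwise bound. There are also proofs by blow-up, but these rely on embeddedness \cite{Wh03,HK17} or on gradient estimates which require stronger pinching (see the discussion in \cite{LN20}).

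\subsection{The method}

We work with the tensor $B:=A/H$ and the functions
\[
G_q:=Hf_+(B)^q\,,
\]
where $f$ is a fixed smooth, uniformly convex approximation from below of the distance to the convex hull of the cylinders, and $f_+:=\max\{f,0\}$. The proof rests on three observations.

First, the evolution of $G_q$ contains a good term $-cq|\cd B|^2G_q$, which is as strong as we please, while the support of $G_q$ does not depend on $q$.

Second, commuting derivatives of $B$, rather than of $A$, gives a Poincar\'e inequality in which $\cd H$ does not appear. So there is no need to compare $\cd B$ with $\cd A$, and we find at once that $\int G_q^{3n}\,d\mu$ is non-increasing for large $q$.

Third, $(\pd_t-\Delta)G_{3q}\leq CG_q^3$, and the right hand side has just been bounded in $L^n$. Integrating against the backward heat kernel therefore bounds $G_{3q}$ pointwise. This step (Lemma \ref{lem:sup}) replaces both the Sobolev inequality and the iteration.

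Several ideas are inherited. The function $G_q^{1/q}$ is a version of Huisken's $f_\sigma$ with $\sigma=1/q$. The idea of controlling the reaction term by integrating a commutator identity is also from \cite{Hu84}, as is the absorption of powers of $H$ by a change of exponent. Our Poincar\'e inequality is a variant of \cite[Proposition 2.7]{La17} (see also \cite{BH17}), from which we take the idea of working on an arbitrary compact set free of cylinders. Smooth, strictly convex pinching functions appear in \cite{ALM14}. Deriving mean value inequalities from the monotonicity formula is standard \cite{Ec04}, and Lee, Naff and Zhu \cite{LNZ25} have used Gaussian integrals of a pinching function to prove the convexity of certain ancient solutions.

\section{Preliminaries}\label{sec:prelims}

Besides \eqref{eq:evolve} and the scalar maximum principle, we quote two facts about compact solutions of \eqref{eq:MCF}. The first is Hamilton's maximum principle \cite[\S4]{Ha86}, applied to \eqref{eq:evolve}: if $A$ lies in a closed, convex, $O(n)$-invariant cone at the initial time, then it remains there. The second is Huisken's monotonicity formula \cite{Hu90} in the weighted form of \cite{EH89}: if $p\in\R^{n+1}$, $\tau:=t_1-t>0$ and
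\[
\Phi:=(4\pi\tau)^{-n/2}e^{-|X-p|^2/4\tau}\,,
\]
then every non-negative $C^2$ function $w$ satisfies
\begin{equation}\label{eq:monotonicity}
\frac{d}{dt}\int w\,\Phi\,d\mu\leq\int\Phi\,(\pd_t-\Delta)w\,d\mu\,.
\end{equation}

We start with the evolution of functions of $B=A/H$.

\begin{lem}\label{lem:evolve}
Let $\phi\in C^2(\Sn)$ be $O(n)$-invariant. On a solution of \eqref{eq:MCF} with $H>0$,
\[
(\pd_t-\Delta)\big(H\phi(B)\big)=|A|^2H\phi(B)-H\sum_{i=1}^nD^2\phi_B(\cd_iB,\cd_iB)\,.
\]
\end{lem}
\begin{proof}
Substituting $A=HB$ in \eqref{eq:evolve} gives $H(\cd_t-\Delta)B=2\cd_{\cd H}B$. By the chain rule,
\[
H(\pd_t-\Delta)\phi(B)=2\langle\cd H,\cd\phi(B)\rangle-H\sum_{i=1}^nD^2\phi_B(\cd_iB,\cd_iB)\,.
\]
The first term on the right cancels the cross term in the product rule for $(\pd_t-\Delta)(H\phi(B))$.
\end{proof}

The next inequality expresses the fact that $B$ can be parallel only if it is cylindrical.

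\begin{prop}[Poincar\'e inequality, cf.\ {\cite[Proposition 2.7]{La17}}]\label{prop:Poincare}
Let $K\subset\{W\in\Sn:\tr W=1\}$ be a compact, $O(n)$-invariant set with no cylindrical points. There is a constant $C_0=C_0(n,K)$ such that, on any compact immersed hypersurface with $H>0$,
\[
\int uH^2\,d\mu\leq C_0\int\big(|\cd u||\cd B|+u|\cd B|^2\big)\,d\mu
\]
for every non-negative $u\in C^1(M^n)$ such that $B\in K$ wherever $u>0$.
\end{prop}
\begin{proof}
Set $Z(W):=W^2-|W|^2W$. The Gauss equation reads $R_{ikjl}=H^2(B_{ij}B_{kl}-B_{il}B_{kj})$, so that $\Ric=H^2(B-B^2)$. In an orthonormal frame, with summation over repeated indices, the Ricci identity gives
\begin{equation}\label{eq:commutator}
\cd_k\cd_iB_{jk}-\cd_i\cd_kB_{jk}=\Ric_{il}B_{lj}-R_{ikjl}B_{kl}=H^2Z(B)_{ij}\,.
\end{equation}
If $Z(W)=0$, then each eigenvalue of $W$ is $0$ or $|W|^2$, so $W$ is zero or cylindrical. Thus the equivariant map $Z/|Z|^2$ is smooth near $K$. The tensor $P:=Z(B)/|Z(B)|^2$ is therefore smooth near the support of $u$, and on this support
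\[
|P|\leq C(n,K)\quad\text{and}\quad|\cd P|\leq C(n,K)|\cd B|\,.
\]
Contract \eqref{eq:commutator} with $uP$ and integrate by parts:
\[
\int uH^2\,d\mu=\int\big(\cd_i(uP_{ij})\cd_kB_{jk}-\cd_k(uP_{ij})\cd_iB_{jk}\big)\,d\mu\,.
\]
The bounds for $P$ and $\cd P$ now give the claim.
\end{proof}

Lastly, we bound subsolutions of the heat equation with a source in $L^n$.

\begin{lem}\label{lem:sup}
Let $X$ be a solution of \eqref{eq:MCF} which is smooth on $M^n\times[s,t_1]$, and set $r:=\sqrt{t_1-s}>0$. Suppose that $w\in C^2$ and $h\in C^0$ are non-negative and that, for all $t\in[s,t_1]$,
\[
(\pd_t-\Delta)w\leq h\quad\text{and}\quad\int h^n\,d\mu_t\leq E\,.
\]
Then
\[
\max_{M^n}w(\cdot,t_1)\leq r^{-n}\int(w+2r)\,d\mu_s+2rE\,.
\]
\end{lem}
\begin{proof}
Fix $x_1\in M^n$ and centre $\Phi$ at $p=X(x_1,t_1)$. We have
\[
h\Phi\leq\tau^{-1/2}(\Phi+h^n)\,.
\]
This is clear where $h\leq\tau^{-1/2}$, and elsewhere $\Phi\leq\tau^{-n/2}\leq\tau^{-1/2}h^{n-1}$. Using \eqref{eq:monotonicity} for $w$ and then for the constant $1$, we obtain
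\[
\frac{d}{dt}\int w\,\Phi\,d\mu\leq\tau^{-1/2}\Big(\int\Phi\,d\mu_t+E\Big)\leq\tau^{-1/2}\Big(\int\Phi\,d\mu_s+E\Big)\,.
\]
As $t\nearrow t_1$, the integral of $w\Phi$ over a small embedded neighbourhood of $x_1$ tends to $w(x_1,t_1)$, and the rest of $M^n$ makes a non-negative contribution. Since $\int_s^{t_1}\tau^{-1/2}dt=2r$, and $\Phi\leq r^{-n}$ at time $s$, the claim follows by integrating in time.
\end{proof}

\section{Proof of Theorem \ref{thm:pinching}}\label{sec:pinching}

After a translation in time and a parabolic rescaling, we have $t_0=0$ and $R=1$. We prove \eqref{eq:pinching} with $5\varepsilon$ in place of $\varepsilon$.

The trace is positive on the compact set $\overline\Gamma_0\cap\{|W|=1\}$, so there is $L=L(n,\Gamma_0)\geq1$ with $|W|\leq L\tr W$ on $\overline\Gamma_0$. By Hamilton's maximum principle, $A\in\overline\Gamma_0$ at all times, and hence $|A|\leq LH$. No component of $M^n$ is totally geodesic, so the strong maximum principle gives $H>0$ for $t>0$. At positive times, therefore, $B$ takes values in the compact set
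\[
K_0:=\{W\in\overline\Gamma_0:\tr W=1\}\subset\{|W|\leq L\}\,.
\]

Let $d:\Sn\to\R$ be the distance to the convex hull of the cylindrical points of $\overline\Gamma_0$. This hull is a cone. It contains the identity, as one sees by averaging an element of $\Gamma_0$ over $O(n)$, and it is contained in $\Lambda$. So it is enough to estimate $d(A)$. The function $d$ is convex, $O(n)$-invariant, $1$-Lipschitz and positively homogeneous of degree one, and $d(W)\leq|W|$.

Let $\tilde d$ be the convolution of $d$ with a non-negative radial mollifier supported in the ball of radius $\varepsilon$ in $\Sn$. Then $\tilde d$ is smooth, convex and $O(n)$-invariant, and $|\tilde d-d|\leq\varepsilon$. Define
\[
f(W):=L^{-1}\big(\tilde d(W)+\varepsilon L^{-2}|W|^2-3\varepsilon\big)\,.
\]
With $c:=2\varepsilon L^{-3}$, we have on $K_0$
\begin{equation}\label{eq:f}
d-4\varepsilon\leq Lf\leq d-\varepsilon\,,\qquad f\leq1\,,\qquad D^2f\geq c\,\mathrm{Id}\,.
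\end{equation}
For $q\geq3$ and $t>0$, consider the $C^2$ function
\[
G_q:=Hf_+(B)^q\,,
\]
and note that $0\leq G_q\leq H$. Wherever $d(B)\geq5\varepsilon$ we have $f(B)\geq\varepsilon/L$, and so $d(A)\leq LH\leq L(L/\varepsilon)^qG_q$. It follows that, everywhere,
\begin{equation}\label{eq:reduction}
d(A)\leq5\varepsilon H+L(L/\varepsilon)^qG_q\,.
\end{equation}
Our task is thus to bound one of the functions $G_q$.

By \eqref{eq:f}, $D^2(f_+^q)\geq qf_+^{q-1}D^2f\geq cqf_+^q\,\mathrm{Id}$ on $K_0$. Lemma \ref{lem:evolve} then gives
\begin{equation}\label{eq:evolveG}
(\pd_t-\Delta)G_q\leq\big(L^2H^2-cq|\cd B|^2\big)G_q\,.
\end{equation}

\begin{prop}\label{prop:integral}
For each $k\geq2$ there is $q=q(n,\Gamma_0,\varepsilon,k)\geq3$ such that, for $t>0$,
\[
\frac{d}{dt}\int G_q^k\,d\mu\leq-\int H^2G_q^k\,d\mu\,.
\]
\end{prop}
\begin{proof}
Write $G=G_q$. By \eqref{eq:f}, wherever $G>0$ the tensor $B$ lies in $K:=K_0\cap\{d\geq\varepsilon\}$. This set is compact and invariant, has no cylindrical points, and \emph{does not depend on $q$}. Put $C_1:=L^2C_0(n,K)$. Proposition \ref{prop:Poincare} with $u=G^k$ and Young's inequality give
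\begin{align*}
L^2\int H^2G^k\,d\mu&\leq C_1\int\big(kG^{k-1}|\cd G||\cd B|+G^k|\cd B|^2\big)\,d\mu\\
&\leq\int\big(G^{k-2}|\cd G|^2+cq\,G^k|\cd B|^2\big)\,d\mu\,,
\end{align*}
provided that $cq\geq C_1+\frac14k^2C_1^2$. For such $q$, \eqref{eq:evolve}, \eqref{eq:evolveG} and an integration by parts yield
\begin{align*}
\frac{d}{dt}&\int G^k\,d\mu+\int H^2G^k\,d\mu=k\int G^{k-1}\pd_tG\,d\mu\\
&\leq k\int\big(L^2H^2G^k-(k-1)G^{k-2}|\cd G|^2-cq\,G^k|\cd B|^2\big)\,d\mu\leq0\,.\qedhere
\end{align*}
\end{proof}

Now fix the exponent $q$ which corresponds to $k=3n$, and set $w:=L^{-2}G_{3q}$. By \eqref{eq:evolveG},
\[
(\pd_t-\Delta)w\leq H^2G_{3q}=H^3f_+(B)^{3q}=G_q^3\,.
\]
Since $\int G_q^{3n}\,d\mu$ is non-increasing, Lemma \ref{lem:sup} applies with $h=G_q^3$. For $0<s<t<T$ and $r=\sqrt{t-s}$, it gives
\begin{equation}\label{eq:sup}
w(\cdot,t)\leq\int\big(r^{-n}(w+2r)+2rG_q^{3n}\big)\,d\mu_s\,.
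\end{equation}

It remains to insert hypotheses (1) and (2). Since the area decreases, (1) gives $\mu_t(M^n)\leq2^n\sigma_n$ and $T\leq1$. Since $(\pd_t-\Delta)H\leq L^2H^3$, (2) and the maximum principle give
\[
H\leq(\Theta^{-2}-2L^2t)^{-1/2}\leq2\Theta\quad\text{for}\quad t\leq2\delta\,,\quad\text{where}\quad\delta:=\frac1{8L^2\Theta^2}\,.
\]
For $t\leq2\delta$ we therefore have $d(A)\leq2L\Theta$. For $t>2\delta$ we take $s=\delta$ in \eqref{eq:sup}. Then $\delta\leq r^2\leq1$, and $w$ and $G_q$ are at most $2\Theta$ at time $s$, so
\[
G_{3q}(\cdot,t)\leq2^n\sigma_nL^2\big(\delta^{-n/2}(2\Theta+2)+2(2\Theta)^{3n}\big)\,.
\]
By \eqref{eq:reduction}, applied with the exponent $3q$, we conclude in both cases that
\[
\dist(A,\Lambda)\leq d(A)\leq5\varepsilon H+C(n,\Gamma_0,\Theta,\varepsilon)\,.
\]
This proves Theorem \ref{thm:pinching}.\qed

\begin{rem}
Hypotheses (1) and (2) entered only in the last paragraph. Under (3) alone, with $t_0=0$, the argument gives the scale invariant estimate
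\[
\dist(A,\Lambda)\leq\varepsilon H+C(n,\Gamma_0,\varepsilon)\,\mu_0(M^n)\,t^{-\frac{n+1}{2}}\quad\text{for}\quad t>0\,.
\]
To see this, rescale so that the time in question is $2$, and put $a:=\mu_0(M^n)$, $k:=3n$ and $y:=\int G_q^k\,d\mu$. We argue as in \cite{HS15}. Since $G_q\leq H$, Proposition \ref{prop:integral} and H\"older's inequality give $y'\leq-a^{-2/k}y^{1+2/k}$, and hence $y(1)\leq(k/2)^{k/2}a$. As $w\leq G_q\leq1+G_q^k$, taking $s=1$ in \eqref{eq:sup} gives $w(\cdot,2)\leq3a+3y(1)\leq C(n)a$. The estimate now follows from \eqref{eq:reduction}. Local estimates which likewise require no initial curvature bound were obtained by Stampacchia iteration in \cite{Ch26}.
\end{rem}

\end{document}
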